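\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ess}{\mathrm{Ess}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\WN}{W^{\mathrm{N}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
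\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tv}{\tilde v}

\title[Maffei's action and the symplectic Springer action]{A short comparison of Maffei's action with the symplectic Springer action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wu's theorem relating Maffei's action and the symplectic Springer action on the cohomology of a smooth quiver variety. Maffei's isomorphisms are isomorphisms of filtered Poisson deformations. This produces the homomorphism to the Namikawa-Weyl group, and shows at the same time that it intertwines the two actions. Its kernel is then found with the help of explicit rational curves. The proof does not use symplectic leaves, the canonical decomposition, or Kirwan surjectivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quiver varieties}\label{ss:quiver}
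Fix a quiver $Q=(Q_0,Q_1)$ with no edge loops, and vectors $v,w\in\ZZ_{\ge0}^{Q_0}$. As in \cite{CB01}, the framing is encoded in a quiver $Q^\infty$, which has one more vertex $\infty$ and $w_i$ more arrows from each $i\in Q_0$ to $\infty$. The Tits form is given on the simple roots by $(\alpha_i,\alpha_i)=2$ and $(\alpha_i,\alpha_k)=-n_{ik}$ for $i\ne k$, where $n_{ik}$ counts the arrows of $Q^\infty$ joining $i$ and $k$. Put $\tv=v+\alpha_\infty$. The support $\Supp u$ of a vector $u$ is regarded as a full subquiver of $Q^\infty$.

Choose vector spaces $V_i$ of dimension $\tv_i$, with $V_\infty=\C$. The representations of the double of $Q^\infty$ on these spaces form a vector space $T^*R$. Its points are the collections $r=(x_a,y_a)$, where $a$ runs over the arrows of $Q^\infty$, $x_a:V_{t(a)}\to V_{h(a)}$ and $y_a:V_{h(a)}\to V_{t(a)}$. Its symplectic form is $\omega=\sum_a\tr(dy_a\wedge dx_a)$. For $i\in Q_0$ we gather the maps at $i$ into
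\[
V_i\xrightarrow{\ A_i=(x_a;\,y_a)\ }
T_i:=\bigoplus_{t(a)=i}V_{h(a)}\oplus\bigoplus_{h(a)=i}V_{t(a)}
\xrightarrow{\ B_i=(y_a;\,-x_a)\ }V_i .
\]
Then $\dim T_i=2v_i-(\tv,\alpha_i)$, and the arrows at $i$ contribute $\tr(dB_i\wedge dA_i)$ to $\omega$. The group $G=\prod_{i\in Q_0}\GL(V_i)$ acts with moment map $\mu=(\mu_i)_{i\in Q_0}$, where $\mu_i=B_iA_i$. Since there are no edge loops, we have the following observation.
\begin{itemize}
\item[($\dagger$)] The linear map attached to a path whose endpoints differ from $i$ involves $A_i$ and $B_i$ only through the blocks of $A_iB_i$. Each visit to $i$ contributes one block, up to sign.
\end{itemize}

For $\lambda\in\p:=\C^{Q_0}$ and $\theta\in\ZZ^{Q_0}$, the quiver variety is
\[
\M^\theta_\lambda=\M^\theta_\lambda(v,w)=\mu^{-1}(\lambda)^{\theta-ss}/\!/G .
\]
These varieties are the fibers of a family $\M^\theta_\p\to\p$, and there is a projective morphism $\rho:\M^\theta_\p\to\M^0_\p$. The group $\C^*$ acts through the dilations of $T^*R$. A parameter $\theta$ or $\lambda$ is \emph{generic} if its dot product with every nonzero integer vector $0\le v'\le v$ is nonzero. If one of $\theta,\lambda$ is generic, then $G$ acts freely on $\mu^{-1}(\lambda)^{\theta-ss}$, and $\M^\theta_\lambda$ is smooth and symplectic. If $\lambda$ is generic, then $\M^\theta_\lambda=\M^0_\lambda=\mu^{-1}(\lambda)/G$ for all $\theta$. See \cite[Theorem 2.8]{Nak94} and \cite[Section 2.1.1]{BL21}.

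Throughout the paper we write $Y=\M^\theta_0$ and $X=\M^0_0$, and we assume
\begin{equation}\label{eq:hyp}
\theta\text{ is generic},\qquad Y\neq\emptyset,\qquad
(\tv,\alpha_i)\le0\ \text{ for all vertices $i$ of }Q^\infty .
\end{equation}
The last condition says that $\tv$ lies in the fundamental region $\mathcal F_{Q^\infty}$. Note that $\Supp\tv$ is connected, because the scalars on a component not containing $\infty$ would act trivially on $T^*R$. The moment map is flat for any indivisible vector in the fundamental region with connected support \cite[Theorem 1.1]{Su06}, so $\mu$ is flat. It follows from \cite[Propositions 2.3 and 2.5]{BL21} that, for every generic $\theta$, the map $\rho:Y\to X$ is a conical symplectic resolution and $\C[Y]=\C[X]$.

Finally, $\Sigma_0$ denotes Crawley-Boevey's set of roots. By \cite[Theorem 1.2]{CB01}, we have $\tv\in\Sigma_0$ if and only if $\mu^{-1}(0)$ contains a simple representation.

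\subsection{The group $W(v,w)$}\label{ss:weyl}
Let $W_Q$ be the Weyl group generated by the reflections $s_i:u\mapsto u-(u,\alpha_i)\alpha_i$ with $i\in Q_0$. For $I\subset Q_0$, let $W_I$ be the subgroup generated by the $s_i$ with $i\in I$. We view $\p$ as the dual of the root space of $Q$, so that
\begin{equation}\label{eq:dual}
s_i\lambda=\lambda-\lambda_i\bar\alpha_i,\qquad\text{where }\
\bar\alpha_i:=\big((\alpha_i,\alpha_k)\big)_{k\in Q_0}\in\p .
\end{equation}
Let $W(v,w)\subset W_Q$ be the stabilizer of $\tv$. Then
\[
W(v,w)=W_J,\qquad J:=\{j\in Q_0\mid(\tv,\alpha_j)=0\}.
\]
Indeed, $\ell(\sigma s_i)<\ell(\sigma)$ implies $\sigma\alpha_i<0$ \cite[Lemma 3.11]{Kac90}. If $\sigma$ also fixes $\tv$, then $0\ge(\tv,\alpha_i)=(\tv,\sigma\alpha_i)\ge0$. So $i\in J$, and we can induct on $\ell(\sigma)$.

\begin{definition}\label{def:J}
We divide $J$ into three parts:
\begin{align*}
J_0&=\{j\in J\mid v_j=0\},\\
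J_\cut&=\{j\in J\mid v_j>0\text{ and }\Supp(\tv-\alpha_j)\text{ is disconnected}\},\\
J_\Ess&=\{j\in J\mid v_j>0\text{ and }\Supp(\tv-\alpha_j)\text{ is connected}\}.
\end{align*}
The vertices of $J_\Irr:=J_0\sqcup J_\cut$ are \emph{irrelevant}, and those of $J_\Ess$ are \emph{essential}. Put $W(v,w)_\Irr=W_{J_\Irr}$ and $W(v,w)_\Ess=W_{J_\Ess}$.
\end{definition}

\subsection{Poisson deformations and the group $\WN(v,w)$}
A \emph{graded Poisson deformation} of $X$ is a flat $\C^*$-equivariant family of Poisson schemes over the spectrum of a finitely generated positively graded algebra, together with an identification of the fiber over $0$ with $X$. The same definition applies to $Y$. We use the following results of Namikawa, which hold for every conical symplectic resolution; see also \cite[Section 2]{Los22}.

\begin{theorem}\label{thm:nam}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 5.5]{Nam11})} There are universal graded Poisson deformations $\cX\to B_X$ of $X$ and $\cY\to B_Y=H^2(Y,\C)$ of $Y$. That is, any graded Poisson deformation is isomorphic to the pullback of the universal one along a unique equivariant map of bases. The map $\rho$ extends to an equivariant Poisson morphism $\Pi:\cY\to\cX$ covering a map $q:B_Y\to B_X$.
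\item \textup{(\cite[Theorem 1.1 and its proof]{Nam10})} The map $q$ is the quotient by a finite subgroup of $\GL(B_Y)$. The family $\cY\to B_Y$ is a trivial $C^\infty$ fiber bundle.
\item \textup{(\cite[Main Theorem]{Nam15})} Let $B_Y^\circ$ be the set of $b\in B_Y$ for which the fiber $\cY_b$ is affine. The group in \textup{(2)} preserves $B_Y^\circ$ and acts freely on it. For $b\in B_Y^\circ$, the map $\Pi_b:\cY_b\to\cX_{q(b)}$ is an isomorphism.
\end{enumerate}
\end{theorem}

The group in (2) is the \emph{Namikawa-Weyl group} $\WN(v,w)$, and its action on $B_Y=H^2(Y,\C)$ is called the \emph{natural} action.

The family $\M^\theta_\p$ is a graded Poisson deformation of $Y$. Let $\kappa:\p\to B_Y$ be its classifying map, and fix an identification of deformations $\M^\theta_\p=\cY\times_{B_Y}\p$. Let $\V_i$ be the tautological bundle on $Y$ with fiber $V_i$; the line bundle $\V_\infty$ is trivial. By the Duistermaat-Heckman formula \cite[Proposition 3.2.1]{Los12}, up to a nonzero normalizing constant,
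\begin{equation}\label{eq:DH}
\kappa(\lambda)=\sum_{i\in Q_0}\lambda_i\,c_1(\V_i).
\end{equation}
In particular, $\kappa$ is linear.

\subsection{Goal of the paper and earlier work}
The space $H^*(Y,\C)$ carries Maffei's action of $W(v,w)$ \cite{Maf02} and the symplectic Springer action of $\WN(v,w)$ \cite{MN26}. McGerty and Nevins asked how the two compare \cite[Remark 5.9]{MN26}. Our goal is a short proof of the answer, which is the main theorem of \cite{Wu24}.

\begin{theorem}[Wu]\label{thm:main}
Assume \eqref{eq:hyp}. Then $W(v,w)=W(v,w)_\Irr\times W(v,w)_\Ess$, and the following hold.
\begin{enumerate}
\item We have $W(v,w)_\Irr=W_{J_0}\times W_{J_\cut}$. The group $W_{J_\cut}$ is a possibly empty product of Weyl groups of type $A$, and it is trivial if $\tv\in\Sigma_0$.
\item Under Maffei's action, $W(v,w)_\Irr$ acts trivially on $H^2(Y,\C)$.
\item There is an embedding $\iota:W(v,w)_\Ess\hookrightarrow\WN(v,w)$ which carries Maffei's action on $H^2(Y,\C)$ to the natural action.
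\item The homomorphism $1\times\iota:W(v,w)\to\WN(v,w)$ carries Maffei's action on $H^*(Y,\C)$ to the symplectic Springer action.
\end{enumerate}
\end{theorem}

\begin{remark}
The natural action is faithful. So (2) and (3) force $W(v,w)_\Irr$ to be the kernel of Maffei's action on $H^2(Y,\C)$, and they determine $1\times\iota$. This subgroup and this map are therefore the same as in \cite{Wu24}.

The factor $W_{J_0}$ does not appear in \cite{Wu24}. It is trivial under the convention that all $v_i$ are positive, which is stated in \cite{Wu23} and is tacit in \cite{Wu24}. Without such a convention it has to be included. For example, let $Q=A_1\sqcup D_4$, with $(v,w)=(1,2)$ on $A_1$ and $v=w=0$ on $D_4$. Then $\tv\in\Sigma_0$, $Y=T^*\PP^1$ and $\WN(v,w)=\ZZ/2\ZZ$, while $W(v,w)$ contains the Weyl group of $D_4$.
\end{remark}

Wu's proof starts from Crawley-Boevey's canonical decomposition \cite{CB02}. It defines $\iota$ on generators through the description of the codimension $2$ leaves in \cite{BS21,Wu23}. It then compares the actions on each summand of a decomposition of $H^2(Y,\C)$, using Kirwan surjectivity \cite{MN18} and the effect of Maffei's isomorphisms on line bundles. None of these steps occurs below. We first obtain a homomorphism $W(v,w)\to\WN(v,w)$ from the universal property of $\cX$, together with the intertwining in all degrees. Only then do we compute its kernel.

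Several ingredients are known. The suggestion that Maffei's isomorphisms should lead to such a homomorphism is in \cite[Remark 5.9]{MN26}. Proposition \ref{prop:filtered}, which we prove directly, is a version of a result of Losev \cite[Section 6.4]{Los12}. Bellamy and Craw \cite[Section 7]{BC20} used that result in their study of the Namikawa-Weyl group of wreath product singularities. The effect of reflections on paths goes back to Lusztig \cite{Lus00}, and their compatibility with the symplectic form to Nakajima \cite{Nak03}. Two points are shared with \cite{Wu24}: the actions are compared on a generic fiber, and Lemma \ref{lem:irr}(1) is Wu's argument for part (2). Lemma \ref{lem:hecke} uses the fibers of Nakajima's Hecke correspondences \cite{Nak98}. The proof of Proposition \ref{prop:nonempty} adapts Kac's method for finding roots and weights \cite[Sections 5.3 and 11.2]{Kac90}.

Section \ref{s:actions} contains the definitions of the two actions. In Section \ref{s:hom} we construct the homomorphism. In Section \ref{s:kernel} we find its kernel and prove Theorem \ref{thm:main}.

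\section{The two actions on the cohomology}\label{s:actions}
For an isomorphism $f$, we write $f_*=(f^{-1})^*$ on cohomology. We use $f_*$ in order to get left actions. Using $f^*$, as in \cite{Wu24}, inverts the group elements in both definitions.

\subsection{The symplectic Springer action}
By Theorem \ref{thm:nam}(2), restriction from $\cY$ identifies the cohomology of all its fibers. Write $\tau_b:H^*(Y,\C)\to H^*(\cY_b,\C)$ for this identification. Following \cite[Definition 4.7]{MN26}, an element $\gamma\in\WN(v,w)$ acts by
\begin{equation}\label{eq:springer}
\gamma*=\tau_{\gamma b}^{-1}\circ(\Pi_{\gamma b}^{-1}\circ\Pi_b)_*\circ\tau_b ,
\end{equation}
for any $b\in B_Y^\circ$. On $H^2(Y,\C)$ this is the natural action \cite[Lemma 4.8]{MN26}.

\subsection{Maffei's action}
Call $\lambda\in\p$ \emph{very generic} if its coordinates are linearly independent over $\mathbb Q$. Such $\lambda$ are generic, and they form a Zariski dense $W_Q$-stable set. For these $\lambda$ and for $\sigma\in W(v,w)$, Maffei \cite[Section 3]{Maf02} constructs isomorphisms $\Phi_\sigma:\M^0_\lambda\to\M^0_{\sigma\lambda}$ with $\Phi_{\sigma\sigma'}=\Phi_\sigma\Phi_{\sigma'}$.

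For $j\in J$, the map $\Phi_{s_j}$ is defined as follows. Let $Z\subset\mu^{-1}(\lambda)\times\mu^{-1}(s_j\lambda)$ consist of the pairs $(r,r')$ which agree on the arrows not incident to $j$, and for which
\begin{equation}\label{eq:reflection}
0\to V_j\xrightarrow{A_j'}T_j\xrightarrow{B_j}V_j\to0\ \text{ is exact},\qquad
A_j'B_j'=A_jB_j-\lambda_j\id_{T_j}.
\end{equation}
Both projections of $Z$ are principal $\GL(V_j)$-bundles, and $\Phi_{s_j}[r]=[r']$.

The hyper-K\"ahler quotients of $T^*R$ form a locally trivial fibration over a simply connected open subset of $\RR^{Q_0}\times\p$, so their cohomology groups are canonically identified \cite[Lemma 48 and Corollary 49]{Maf02}. Maffei's operator $\sigma\star$ is the automorphism of $H^*(Y,\C)$ which these identifications attach to $\Phi_\sigma:\M^\theta_\lambda\to\M^{\sigma\theta}_{\sigma\lambda}$. Using $\M^0_\lambda=\M^\theta_\lambda=\cY_{\kappa(\lambda)}$, we can write it as
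\begin{equation}\label{eq:maffei}
\sigma\star=\tau_{\kappa(\sigma\lambda)}^{-1}\circ(\Phi_\sigma)_*\circ\tau_{\kappa(\lambda)} .
\end{equation}
Indeed, over $\{\theta\}\times\p$ the hyper-K\"ahler family is $\M^\theta_\p=\cY\times_{B_Y}\p$, so there the identifications are given by $\tau$. Over $\RR^{Q_0}\times\{\sigma\lambda\}$ the family maps continuously to $\M^0_{\sigma\lambda}$, and classes pulled back from $\M^0_{\sigma\lambda}$ are constant sections. So the identification for $\M^{\sigma\theta}_{\sigma\lambda}$ and $\M^\theta_{\sigma\lambda}$ is induced by the equality of both varieties with $\M^0_{\sigma\lambda}$.

\section{The homomorphism from $W$ to $\WN$}\label{s:hom}

\subsection{Filtered Poisson deformations}
Let $\mathcal Z\to S$ be an affine graded Poisson deformation of $X$, and let $s\in S$. The grading of $\C[\mathcal Z]$ induces an increasing filtration of $\C[\mathcal Z_s]$, which starts in degree $0$. Since $\C[\mathcal Z]$ is a free graded $\C[S]$-module, we have $\gr\C[\mathcal Z_s]=\C[X]$. For the same reason, the Rees algebra of $\C[\mathcal Z_s]$ is the algebra of functions on the pullback of $\mathcal Z$ along $\C\to S$, $t\mapsto t\cdot s$. This applies to $\cX$, and also to $\M^0_\p$ because $\mu$ is flat.

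A Poisson isomorphism between two such fibers is an \emph{isomorphism of filtered deformations} if it preserves the filtrations and induces the identity of $\C[X]$.

\begin{lemma}\label{lem:rigid}
Let $c,c'\in B_X$, and let $g:\cX_c\to\cX_{c'}$ be an isomorphism of filtered deformations. Then $c=c'$, and $g$ acts trivially on $H^*(\cX_c,\C)$.
\end{lemma}

\begin{proof}
Passing to Rees algebras, we see that the pullbacks of $\cX$ along $t\mapsto t\cdot c$ and $t\mapsto t\cdot c'$ are isomorphic graded Poisson deformations. The classifying map is unique, so $c=c'$.

The operator $N=g^*-\id$ on $\C[\cX_c]$ lowers the filtration degree, so it is locally nilpotent. Hence $g_t^*=\sum_{n\ge0}\binom tn N^n$ is defined, and its value on any element is polynomial in $t$. It is an algebra homomorphism for $t\in\ZZ_{\ge0}$, and therefore for all $t$. The resulting morphism $\C\times\cX_c\to\cX_c$ gives a homotopy from $g_0=\id$ to $g_1=g$.
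\end{proof}

\begin{lemma}\label{lem:K}
The classifying map of the deformation $\M^0_\p$ of $X$ is $q\kappa$. If $\lambda$ is generic, then $\kappa(\lambda)\in B_Y^\circ$, and
\[
\Pi_{\kappa(\lambda)}:\ \M^0_\lambda=\cY_{\kappa(\lambda)}\longrightarrow\cX_{q\kappa(\lambda)}
\]
is an isomorphism of filtered deformations.
\end{lemma}

\begin{proof}
We have $H^i(Y,\cO_Y)=0$ for $i>0$ by the Grauert-Riemenschneider theorem. By base change, $\C[\M^\theta_\p]$ is flat over $\C[\p]$, with fiber $\C[Y]=\C[X]$ at $0$. Thus
\[
\C[\M^0_\p]\xrightarrow{\ \rho^*\ }\C[\M^\theta_\p]\xleftarrow{\ \Pi^*\ }\C[\cX\times_{B_X}\p]
\]
are graded Poisson homomorphisms of flat $\C[\p]$-algebras, and both reduce to the identity of $\C[X]$ at $0$. By the graded Nakayama lemma they are isomorphisms. This proves the first claim. For generic $\lambda$ the variety $\cY_{\kappa(\lambda)}=\M^0_\lambda$ is affine, and the last claim follows by specializing at $\lambda$.
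\end{proof}

\subsection{Maffei's isomorphism and the filtration}

\begin{proposition}\label{prop:filtered}
Let $\sigma\in W(v,w)$ and let $\lambda$ be very generic. Then $\Phi_\sigma:\M^0_\lambda\to\M^0_{\sigma\lambda}$ is an isomorphism of filtered deformations.
\end{proposition}

\begin{proof}
We may assume that $\sigma=s_j$ with $j\in J$.

The $n$-th filtered piece of $\C[\M^0_\lambda]$ is the image of the space of $G$-invariant polynomials of degree at most $n$. By \cite[Theorem 1]{LP90}, the algebra $\C[T^*R]^G$ is generated by the traces $f_\pi$ along closed paths $\pi$ of positive length in the double of $Q^\infty$. We may rotate $\pi$ so that it does not start at $j$. Then ($\dagger$) and \eqref{eq:reflection} give
\[
f_\pi(r')=f_\pi(r)+(\text{a linear combination of traces of $r$ along shorter closed paths}).
\]
So $\Phi_{s_j}^*$ respects the filtrations and induces the identity of $\C[X]$.

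It remains to show that $\Phi_{s_j}$ is symplectic. After pulling back to $Z$, this amounts to $\tr(dB_j\wedge dA_j)=\tr(dB_j'\wedge dA_j')$. Suppose that $A,B$ are matrix-valued functions with $BA=z\id$ for a constant $z$. Put $E=AB$ and $\eta=B\,dA=-dB\,A$. Expanding $dE=dA\,B+A\,dB$, we get
\[
\tr(E\,dE\wedge dE)=z^2\tr(dB\wedge dA)+z\tr(\eta\wedge\eta)=z^2\tr(dB\wedge dA),
\]
because $\tr(\xi\wedge\xi)=0$ for every square matrix $\xi$ of $1$-forms. For the same reason, the left hand side does not change when $E$ is replaced by $E-\lambda_j\id$. Now apply the formula to $(A_j,B_j)$ with $z=\lambda_j$, and to $(A_j',B_j')$ with $z=-\lambda_j$. Since $\lambda_j\ne0$, the required equality follows from \eqref{eq:reflection}.
\end{proof}

\subsection{Comparison of the actions}

\begin{theorem}\label{thm:hom}
For each $\sigma\in W(v,w)$ there is a unique $\varphi(\sigma)\in\WN(v,w)$ such that
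\begin{equation}\label{eq:phi}
\kappa\circ\sigma=\varphi(\sigma)\circ\kappa .
\end{equation}
The map $\varphi$ is a homomorphism, and $\sigma\star=\varphi(\sigma)*$ on $H^*(Y,\C)$.
\end{theorem}

\begin{proof}
Let $\lambda$ be very generic. By Lemma \ref{lem:K} and Proposition \ref{prop:filtered},
\[
g=\Pi_{\kappa(\sigma\lambda)}\circ\Phi_\sigma\circ\Pi_{\kappa(\lambda)}^{-1}:\
\cX_{q\kappa(\lambda)}\longrightarrow\cX_{q\kappa(\sigma\lambda)}
\]
is an isomorphism of filtered deformations. Lemma \ref{lem:rigid} gives $q\kappa(\sigma\lambda)=q\kappa(\lambda)$. So the finitely many linear subspaces $\ker(\kappa\sigma-\gamma\kappa)$, where $\gamma\in\WN(v,w)$, cover a dense subset of $\p$. One of them must be $\p$. The corresponding $\gamma$ is unique, because $\kappa(\lambda)\in B_Y^\circ$ has trivial stabilizer. Uniqueness implies that $\varphi:\sigma\mapsto\gamma$ is a homomorphism.

Lemma \ref{lem:rigid} also gives $g_*=\id$. With $b=\kappa(\lambda)$, this reads $(\Phi_\sigma)_*=(\Pi_{\gamma b}^{-1}\circ\Pi_b)_*$. Hence \eqref{eq:maffei} and \eqref{eq:springer} agree.
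\end{proof}

\section{The kernel and tautological bundles}\label{s:kernel}
By \eqref{eq:phi} and the uniqueness of $\varphi(\sigma)$,
\begin{equation}\label{eq:kernel}
\varphi(\sigma)=1\quad\Longleftrightarrow\quad
\sigma\lambda-\lambda\in\ker\kappa\ \text{ for all }\lambda\in\p .
\end{equation}
Since $q^{-1}(0)=\{0\}$, we have $\ker\kappa=(q\kappa)^{-1}(0)$. By Lemma \ref{lem:K}, this subspace does not depend on $\theta$. To study it, we may therefore take $\theta=\pm(1,\dots,1)$. We choose the sign for which a representation is semistable exactly when it is generated by $V_\infty$ (see \cite[Section 3]{Nak98} for the dual condition). This choice is in force in Sections \ref{ss:irr} and \ref{ss:ess}.

\subsection{Irrelevant vertices}\label{ss:irr}

\begin{lemma}\label{lem:irr}
\leavevmode
\begin{enumerate}
\item If $j\in J_\Irr$, then $\bar\alpha_j\in\ker\kappa$.
\item No arrow joins $J_0$ to $J_\cut$, and the full subquiver on $J_\cut$ is a disjoint union of quivers of type $A$.
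\item If $J_\cut\neq\emptyset$, then $\tv\notin\Sigma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in J$ we have $\sum_{k\neq j}n_{jk}\tv_k=2v_j$. So if $j\in J_0$, then $\tv$ vanishes at $j$ and at all its neighbors. This gives the first claim of (2), and $\kappa(\bar\alpha_j)=0$ by \eqref{eq:DH}.

Let $j\in J_\cut$. Since $\Supp\tv$ is connected, we have $v_j=1$, and removing $j$ disconnects $\Supp\tv$. The sum above equals $2$. Hence exactly two arrows of $\Supp\tv$ meet $j$, their other ends $k,l$ satisfy $\tv_k=\tv_l=1$, and each of them is a \emph{bridge}: its removal disconnects $\Supp\tv$. Thus the subquiver on $J_\cut$ has no cycles and no vertices of valence above $2$. This proves (2).

Let $a$ be one of the two bridges. In a representation generated by $V_\infty$, whichever of $x_a,y_a$ points away from $\infty$ is nonzero. So the line bundles $\V_k,\V_j,\V_l$ are isomorphic, and $\kappa(\bar\alpha_j)=2c_1(\V_j)-c_1(\V_k)-c_1(\V_l)=0$. This proves (1).

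Now take any $r\in\mu^{-1}(0)$. Add the equations $\tr\mu_i=0$ over the side of $a$ which does not contain $\infty$. The result is $x_ay_a=0$. So one of the scalars $x_a,y_a$ vanishes, and one side of $a$ spans a proper nonzero subrepresentation of $r$. This proves (3).
\end{proof}

\subsection{Essential vertices}\label{ss:ess}
For a dimension vector $u$ of $Q^\infty$ with $u_\infty=1$, let $Y(u)$ be the variety $\M^\theta_0$ formed with $u$ in place of $\tv$. It parametrizes the representations of dimension $u$ which satisfy $\mu=0$ and are generated by $V_\infty$. Thus $Y(\tv)=Y$, and $Y(\alpha_\infty)$ is a point.

\begin{lemma}\label{lem:hecke}
Suppose that $Y(u)\neq\emptyset$, $i\in Q_0$ and $n:=-(u,\alpha_i)>0$. Then there is a morphism $f:\PP^{n-1}\to Y(u+\alpha_i)$ such that $f^*\det\V_i\cong\cO(1)$ and $f^*\V_k$ is trivial for $k\neq i$. In particular, $Y(u+\alpha_i)\ne\emptyset$.
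\end{lemma}

\begin{proof}
Let $r$ represent a point of $Y(u)$. Then $B_i$ is surjective and $B_iA_i=0$. As $\dim T_i=2u_i+n$, we have $\dim\ker B_i=u_i+n$. Choose a subspace $L$ of dimension $u_i$ with $\im A_i\subset L\subset\ker B_i$. The hyperplanes $H$ of $\ker B_i$ which contain $L$ form a $\PP^{n-1}$.

For each $H$ we modify $r$ at the vertex $i$. Replace $V_i$ by $T_i/H$, which has dimension $u_i+1$. Let $B_i^H:T_i\to T_i/H$ be the projection, and let $A_i^H:T_i/H\to T_i$ be induced by $A_iB_i$. Then $B_i^HA_i^H=0$ and $A_i^HB_i^H=A_iB_i$. By ($\dagger$), the new representation still satisfies $\mu=0$, and the subrepresentation generated by $V_\infty$ still contains $V_k$ for all $k\ne i$. It also contains $T_i/H$, because $B_i^H$ is surjective.

This family of representations defines $f$. The exact sequences
\[
0\to(\ker B_i)/H\to T_i/H\to V_i\to0
\]
show that $f^*\det\V_i\cong\cO(1)$. The spaces at the other vertices do not depend on $H$.
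\end{proof}

\begin{proposition}\label{prop:nonempty}
If $j\in J_\Ess$, then $Y(\tv-\alpha_j)\neq\emptyset$.
\end{proposition}

\begin{proof}
Choose a maximal vector $u$ with $\alpha_\infty\le u\le\tv-\alpha_j$ and $Y(u)\neq\emptyset$. Suppose that $d:=\tv-\alpha_j-u$ is nonzero. We have $d_\infty=0$, and Lemma \ref{lem:hecke} gives $(u,\alpha_i)\ge0$ for all $i\in\Supp d$. Define a vector $e$ as follows.
\begin{itemize}
\item If $(u,\alpha_j)\ge0$, put $e=d+\alpha_j=\tv-u$. Then $(e,e)=(\tv,e)-(u,e)\le0$.
\item If $(u,\alpha_j)<0$, put $e=d$. Then
\[
(e,e)=(\tv,d)-(u,d)-(\alpha_j,d)\le-(\alpha_j,d)=2+(u,\alpha_j)\le1 .
\]
Since $(e,e)$ is even, again $(e,e)\le0$.
\end{itemize}
In both cases $e\ge0$ is nonzero, $e_\infty=0$, and $(u,\alpha_i)\ge0$ for all $i\in\Supp e$. Moreover $S:=\Supp(u+e)$ is connected, because $u+e$ is $\tv$ or $\tv-\alpha_j$.

If $i\in S$ and $u_i=0$, then $i\in\Supp e$, and the inequality $(u,\alpha_i)\ge0$ forces $u$ to vanish at all neighbors of $i$. Since $S$ is connected and $u_\infty=1$, it follows that $u$ is positive on $S$. Put $z_i=e_i/u_i$ for $i\in S$. Expanding the right hand side verifies the identity
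\[
(e,e)=\sum_{i\in S}(u,\alpha_i)\,u_iz_i^2+\sum_{a}u_{t(a)}u_{h(a)}\,\big(z_{t(a)}-z_{h(a)}\big)^2 ,
\]
where $a$ runs over the arrows of $S$. The first sum is nonnegative, as $z_i=0$ outside $\Supp e$. The second is positive, as $S$ is connected, $z_\infty=0$ and $z\neq0$. This contradicts $(e,e)\le0$. Hence $u=\tv-\alpha_j$.
\end{proof}

\begin{corollary}\label{cor:ess}
If $\chi\in\ker\kappa$ and $j\in J_\Ess$, then $\chi_j=0$.
\end{corollary}

\begin{proof}
We have $(\tv-\alpha_j,\alpha_j)=-2$. So Proposition \ref{prop:nonempty} and Lemma \ref{lem:hecke} give a morphism $f:\PP^1\to Y$. By \eqref{eq:DH}, the degree of $f^*\kappa(\chi)$ is $\chi_j$.
\end{proof}

\subsection{The decomposition and the embedding $\iota$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $j\in J_\Irr$ and $k\in J_\Ess$. By Lemma \ref{lem:irr}(1), Corollary \ref{cor:ess} applies to $\chi=\bar\alpha_j$, and it gives $(\alpha_j,\alpha_k)=0$. Therefore
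\[
W(v,w)=W(v,w)_\Irr\times W(v,w)_\Ess .
\]
Part (1) follows from parts (2) and (3) of Lemma \ref{lem:irr}.

By \eqref{eq:dual}, \eqref{eq:kernel} and Lemma \ref{lem:irr}(1), the homomorphism $\varphi$ is trivial on $W(v,w)_\Irr$. So $\varphi=1\times\iota$, where $\iota$ is the restriction of $\varphi$ to $W(v,w)_\Ess$.

Suppose that $\iota(\sigma)=1$. By \eqref{eq:kernel} and Corollary \ref{cor:ess}, we have $(\sigma\lambda)_k=\lambda_k$ for all $\lambda\in\p$ and $k\in J_\Ess$. In other words, $\sigma$ fixes $\alpha_k$ for all $k\in J_\Ess$. But a nontrivial element of $W_{J_\Ess}$ sends one of these roots to a negative root, as recalled in Section \ref{ss:weyl}. Hence $\sigma=1$, and $\iota$ is an embedding.

Part (4) is now Theorem \ref{thm:hom}. Parts (2) and (3) follow by restricting to $H^2(Y,\C)$, where the symplectic Springer action is the natural one.
\end{proof}

\end{document}
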